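\documentclass{article}
\usepackage{latexsym,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mF}{\mathcal{F}'}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\vspace{.12in}}

\begin{document}

\title{Simple connectivity of the subgroup poset of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether the subgroup poset $L(G)$ is simply connected for every finite group $G$ other than the Tits group and nineteen sporadic groups. Earlier work left open the simple groups, apart from the minimal ones, and their extensions of prime degree. We show that a non-solvable group has a simply connected subgroup poset unless it belongs to an explicit list of simple groups. For each group on the list, the normalizer of a cyclic subgroup gives rise to non-zero rational homology in degree one.
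\end{abstract}

\section{Introduction}

Let $L(G)$ be the poset of proper, non-trivial subgroups of a finite group $G$, regarded as a space by means of its order complex. Kratzer and Th\'evenaz~\cite{KT} found its homotopy type when $G$ is solvable. If a chief series has length $d$, then $L(G)$ is contractible when some factor of the series has no complement, and is a non-trivial bouquet of $(d-2)$-spheres otherwise.

Much less is known about non-solvable groups. Ramras~\cite[Section 6]{Ram} decided when $L(G)$ is simply connected for all finite groups except the simple groups $S$ and the semi-direct products $S\rtimes\Z/p$. His argument uses the complementation formula of Bj\"orner and Walker~\cite{BW}, applied to a normal subgroup. For a non-abelian simple group, Lucido~\cite{Luc} proved that $L(G)$ is connected, and Shareshian~\cite[Proposition 3.14]{Sha} proved that $H_1(L(G))\neq0$ if all proper subgroups of $G$ are solvable. We know of no earlier proof of simple connectivity for an infinite family of simple groups. Our main result shows that it is in fact the usual behavior, and identifies the exceptions.

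\begin{theorem}\label{main}
Let $G$ be a finite non-solvable group. Assume that $G$ is neither the Tits group nor one of the nineteen sporadic groups missing from item 6 below. Then $L(G)$ is simply connected unless $G$ is one of the following simple groups, for each of which $H_1(L(G);\Q)\neq0$.
\begin{enumerate}
\item $A_n$, where $n\geq19$ is a prime, $n\neq23$, and $n$ is not of the form $(q^d-1)/(q-1)$ for a prime power $q$.
\item $PSL_2(q)$ with $q\neq9$.
\item $PSL_n(q)$, where $n$ is an odd prime and $q$ is not a square.
\item $PSU_n(q)$, where $n$ is an odd prime and $(n,q)\neq(3,3),(3,5),(5,2)$.
\item $Sz(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ with $q>3$, and all ${}^3D_4(q)$ and $E_8(q)$.
\item $M_{23}$, $J_1$, $J_4$, $Ly$, $Fi_{24}'$, the Baby Monster and the Monster.
\end{enumerate}
\end{theorem}

With the theorem of Kratzer and Th\'evenaz, this settles the question for all but twenty finite groups. We do not decide those twenty. The proof uses the classification of the finite simple groups.

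To prove simple connectivity we construct a section of the universal cover, starting from a subposet on which one is known to exist. This strategy is familiar from Aschbacher's work on $p$-subgroup complexes~\cite{A93}. Here the section has to be extended across subgroups of every kind, including maximal subgroups that have not been classified. The key point is that only the subgroups $K$ with $L(K)$ disconnected can obstruct the extension. These are small solvable groups, and we deal with them one prime at a time.

Section~\ref{markings} sets up this method, and Section~\ref{nonsimple} treats non-simple groups. In Section~\ref{frobenius} we construct homology for the groups in items 2--6. Alternating groups are handled in Section~\ref{alternating}, most groups of Lie type in Section~\ref{lie}, and the remaining linear and unitary groups in Section~\ref{primedegree}. Together these sections prove Theorem~\ref{main}.

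All groups are finite, except for algebraic groups, which are written in boldface. An \emph{atom} is a subgroup of prime order. We refer to~\cite{Bj} for poset topology, to~\cite{Gor} for the classical theorems of finite group theory, to~\cite{GLS,MT} for groups of Lie type, and to~\cite{Atlas} for individual groups.

\section{Markings and Coherent Subgroups}\label{markings}

Following~\cite{Ram}, let $\mF$ be the class of groups $A\rtimes Y$, where $A\neq1$ is elementary abelian, $Y$ has prime order, and $Y$ normalizes no proper non-trivial subgroup of $A$. It includes the groups $\Z/r\times\Z/s$ for primes $r$ and $s$. By~\cite[Section 6]{Ram} and~\cite{Luc}, the poset $L(H)$ is non-empty and connected unless $H$ is trivial, has prime order, or lies in $\mF$.

Let $G$ be a non-abelian simple group, and fix a universal cover of $L(G)$. A \emph{lift} of $H\in L(G)$ is a point of the cover lying over $H$. If $K\leq H$, path lifting identifies the lifts of $K$ with the lifts of $H$. These identifications are compatible along chains.

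\begin{definition}
To \emph{mark} an atom is to choose one of its lifts. Two marked atoms $X,Y$ are \emph{linked}, written $X\sim Y$, if they lie in some $H\in L(G)$ and their marks determine the same lift of $H$. A proper subgroup is \emph{coherent} if all its atoms are marked and any two of them are linked.
\end{definition}

Whether $X\sim Y$ does not depend on $H$, since $H$ contains $\gen{X,Y}$. Linking is an equivalence relation on the marked atoms of any one proper subgroup. We only use transitivity inside a proper subgroup.

If a subposet of $L(G)$ is simply connected and closed under taking non-trivial subgroups, then the cover has a section over it. So its atoms can be marked in such a way that all its members are coherent.

\begin{lemma}\label{reduction}
A proper subgroup $H$ is coherent if its atoms are marked and its subgroups in $\mF$ are coherent. If there is a marking for which all subgroups of $G$ in $\mF$ are coherent, then $L(G)$ is simply connected.
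\end{lemma}
\pf We use induction on $|H|$, and may assume that $L(H)$ is non-empty and connected. Each member of $L(H)$ is coherent, so it determines a lift of $H$. Comparable members determine the same lift. Hence all members do, and $H$ is coherent.

Under the second hypothesis every member of $L(G)$ receives a lift, and these lifts are compatible with inclusion. They form a section of the universal cover.
\done

\section{Non-simple Groups}\label{nonsimple}

The following fact will be needed here and again in Section~\ref{lie}.

\begin{lemma}\label{sylow2}
Let $S$ be a simple group of Lie type in odd characteristic, other than $PSL_2(q)$ or ${}^2G_2(q)$. If a group $Y$ of automorphisms of odd prime order normalizes a Sylow $2$-subgroup $Q$ of $S$, then $C_Q(Y)\neq1$.
\end{lemma}
\pf Consider the long root subgroups $J\cong SL_2(q)$ of $S$ for which $Q\cap J$ is a Sylow subgroup of $J$. By a theorem of Aschbacher (\cite{A77}; see~\cite[Section 4.10]{GLS}), distinct such subgroups commute. They are permuted by $Y$. If $Y$ normalizes one of them, it fixes the central involution of that subgroup. Otherwise take $x\in Q\cap J$ of order four. The product of the $Y$-conjugates of $x$ lies in $C_Q(Y)$ and acts non-trivially on $J$.
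\done

\begin{theorem}\label{nonsimplethm}
If $G$ is neither solvable nor simple, then $L(G)$ is simply connected.
\end{theorem}
\pf Let $E$ be a minimal normal subgroup. The complementation formula~\cite{BW}, in the form given in~\cite[Section 6]{Ram}, says that
$$L(G)\simeq\bigvee_K{\rm Susp}\,\big(L(K)*L_K(E)\big).$$
Here $K$ runs over the complements of $E$, the poset $L_K(E)$ consists of the $K$-invariant members of $L(E)$, and an empty wedge is a point. It suffices to show that each join is non-empty and connected. We may therefore assume that $K$ has prime order or lies in $\mF$, and so $E$ is non-abelian. By Thompson's theorem on fixed-point-free automorphisms, a group $Y$ of prime order acting on $E$ has $C_E(Y)\neq1$. In particular $L_Y(E)\neq\emptyset$.

Suppose that $K=A\rtimes Y\in\mF$. We need only show that $L_K(E)\neq\emptyset$. If $A$ centralizes $E$, this follows from the last remark. If $1\neq C_E(A)\neq E$, it is clear. If $C_E(A)=1$, then $|A|$ is prime to $|E|$ and $A$ normalizes exactly one Sylow $2$-subgroup of $E$. That subgroup is $K$-invariant.

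Now let $K$ have prime order. We must show that $L_K(E)$ is connected. If $K$ centralizes $E$, then $L_K(E)=L(E)$ is connected. Otherwise $C=C_E(K)$ lies in $L_K(E)$. Suppose that some component does not contain $C$, and let $Q$ be maximal in it. Then $Q\cap C=1$, so $Q$ is nilpotent by Thompson's theorem. By maximality, $Q$ is the normalizer in $E$ of each of its non-trivial characteristic subgroups. Hence its Sylow subgroups are Sylow subgroups of $E$. If an odd prime $r$ divided $|Q|$, the Glauberman--Thompson theorem would give $E$ a normal $r$-complement. So $Q$ is a self-normalizing Sylow $2$-subgroup of $E$, and $|K|$ is odd.

If $K$ permuted the simple factors of $E$ non-trivially, it would have a non-trivial fixed point on $Q$. Thus $E$ is simple. As $Q$ is self-normalizing, $K$ induces outer automorphisms of odd order, so $E$ has Lie type. In characteristic two, $N_E(Q)=Q$ forces $E$ to be the Tits group or an untwisted group over $\F_2$. Among these only $\Omega_8^+(2)$ has outer automorphisms of odd order, and there $|Z(Q)|=2$. In odd characteristic, a self-normalizing Sylow $2$-subgroup of $PSL_2(q)$ also has center of order two, and ${}^2G_2(q)$ has no self-normalizing Sylow $2$-subgroup. Lemma~\ref{sylow2} covers the other groups. In all cases $Q\cap C\neq1$, a contradiction.
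\done

From now on $G$ is a non-abelian simple group.

\section{Frobenius Subgroups and $H_1(L(G))$}\label{frobenius}

Let $G\leq\hat G\leq{\rm Aut}(G)$; we will have $\hat G=G$ except when $G=PSL_2(q)$. Let $\hat T\leq\hat G$ be cyclic, let $r$ be a prime, and let $\hat T_0$ have index $r$ in $\hat T$. Put $T=\hat T\cap G$, $N=N_G(T)$ and $\hat N=N_{\hat G}(T)$. We assume that $N$ is maximal in $G$, that $T\not\leq\hat T_0$, and that $\hat T$ is normal in $\hat N$, with $\hat N/\hat T_0$ a Frobenius group with kernel $\hat T/\hat T_0$.

Let $\mathcal M$ be the set of maximal subgroups $M\neq N$ with $M\cap T\neq1$. Let $\mathcal D$ be the poset of all $K\in L(G)$ with $K\cap T=1$.

\begin{lemma}\label{cocycle}
Suppose that the following hold.
\begin{enumerate}
\item[(a)] $N_{\hat T}(M)\leq\hat T_0$ for each $M\in\mathcal M$.
\item[(b)] If $M,M'\in\mathcal M$ are possibly equal and $H=M\cap M'$ satisfies $1\neq H\cap T\neq H$, then some element of $\hat N-\hat T$ normalizes both $M$ and $M'$.
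\item[(c)] Some $K\in\mathcal D$ with $K\leq N$ is joined to $K^x$ by a path in $\mathcal D$, where $x$ generates $T$.
\end{enumerate}
Then $H_1(L(G);\Q)\neq0$.
\end{lemma}
\pf Suppose that $J\leq\hat N$ satisfies $J\cap\hat T\leq\hat T_0$ and $J\not\leq\hat T$. Its image in $\hat N/\hat T_0$ lies in a unique Frobenius complement, which we call the \emph{color} of $J$. Two such subgroups have the same color if they share an element outside $\hat T$.

Consider an edge $K<H$ of $L(G)$ with $K\in\mathcal D$ and $H\notin\mathcal D$. Choose a maximal subgroup $M\geq H$. Give the edge the color of $K$ if $M=N$, and the color of $N_{\hat N}(M)$ if $M\in\mathcal M$. The latter color is defined by (a) and (b).

The result does not depend on $M$. For two choices in $\mathcal M$ this is (b). If $N$ and $M\in\mathcal M$ are both possible, then $K\leq N_{\hat N}(M)$. A triangle of $L(G)$ has either no colored edges or two, and in the second case the two colors agree, since one $M$ serves for both. Hence the cochain equal to $1$ on the edges of a given color, and to $0$ on all other edges, is a cocycle.

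The groups $K$ and $K^x$ in (c) have different colors. The cocycle for the color of $K$ is non-zero on the loop formed by $K<N>K^x$ and the path in (c).
\done

Call a cyclic Hall subgroup $T\neq1$ \emph{isolated} if $C_G(x)=T$ for all $x\in T-\{1\}$. Its distinct conjugates then meet trivially, and $N=N_G(T)$ is a Frobenius group with kernel $T$.

\begin{lemma}\label{isolated}
Let $T$ be isolated, and suppose that $N$ is the only maximal subgroup containing the Sylow $r$-subgroup of $T$. Take $\hat G=G$. Then (a) and (c) hold. Condition (b) holds for $M$ and $M'$ unless $M\cap M'$ contains a subgroup $A\rtimes X$, with $X\leq T$ an atom, $A\neq1$ elementary abelian, and $C_A(X)=1$.
\end{lemma}
\pf Condition (a) is immediate. If (b) fails, then $H\cap N\leq T$, so $H$ is a Frobenius group with complement $H\cap T$. We can then take $A$ inside its nilpotent kernel.

For (c), note that every conjugate of $N$ other than $N$ lies in $\mathcal D$. Join two conjugates when they meet non-trivially. This graph has an edge, since $G$ is not a Frobenius group. It is connected, since $G$ permutes its vertices primitively. A finite connected vertex-transitive graph has no cut vertex. So if $K=N\cap N^g\neq1$ with $N^g\neq N$, then $N^g$ is joined to $N^{gx}$ by a path avoiding $N$. This gives a path from $K$ to $K^x$ in $\mathcal D$.
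\done

The following groups have isolated tori $T$ of the stated orders. Here $q=p^f$, $n$ is an odd prime, and $\Phi_e$ is the cyclotomic polynomial. The integer $e$ will be used to choose $r$.
$$\begin{array}{lll}
G&|T|&e\\ \hline
PSL_n(q)&\Phi_n(q)/(n,q-1)&n\\
PSU_n(q)&\Phi_{2n}(q)/(n,q+1)&2n\\
Sz(q)&q\pm\sqrt{2q}+1&4\\
{}^2G_2(q)&q\pm\sqrt{3q}+1&6\\
{}^2F_4(q)&q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1&12\\
{}^3D_4(q)&\Phi_{12}(q)&12\\
E_8(q)&\Phi_e(q)&15\mbox{ or }30
\end{array}$$

\begin{lemma}\label{nokernel}
For $G$ and $T$ in this table, suppose that an atom $X\leq T$ normalizes an elementary abelian group $A\neq1$ with $C_A(X)=1$. Then either $G=E_8(q)$ and $|X|=31$, or $G={}^2G_2(q)$, $|X|=7$ and $A$ is a Sylow $2$-subgroup.
\end{lemma}
\pf Let $\bG$ be the corresponding adjoint algebraic group, with Steinberg map $F$, Weyl group $W$, rank $\ell$ and Coxeter number $h$. In each case $|X|$ is prime to $|W|$, and $\bT=C_\bG(X)^\circ$ is an anisotropic maximal torus with no proper non-trivial $F$-stable subtorus. Thus $X$ lies in no proper parabolic subgroup of $G$. By the Borel--Tits theorem, $|A|$ is prime to $p$.

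The group $\bC=C_\bG(A)^\circ$ is reductive and is normalized by $X$. The torus $C_\bC(X)^\circ$ is not $\bT$, since otherwise $A\leq\bT$. So it is trivial, and hence $\bC$ is a torus. Now $X$ acts on $\bC$ through a section of $W$, and therefore acts trivially. Thus $\bC=1$.

The Lie algebra of $\bG$ is consequently a sum of non-trivial weight spaces for $A$, which $X$ permutes freely. This gives $\dim\bG=\ell|X|$, that is, $|X|=h+1$. The equation is impossible in the linear and unitary groups, where $h+1$ is even. It is impossible in ${}^3D_4(q)$, where $|X|\equiv1\pmod{12}$. In $Sz(q)$ and ${}^2F_4(q)$, an elementary abelian group of odd order has rank at most two and lies in a torus, contrary to $\bC=1$. In ${}^2G_2(q)$, the condition $\bC=1$ forces $A\cong(\Z/2)^3$.
\done

\begin{theorem}\label{negative}
If $G$ appears in items 2--6 of Theorem~\ref{main}, then $H_1(L(G);\Q)\neq0$.
\end{theorem}
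\pf {\bf Isolated subgroups of prime order.} In the seven sporadic groups, taken in the order listed, let $T$ have order $23$, $19$, $43$, $67$, $29$, $47$, $59$. Then $T$ is isolated and $N$ is its only maximal overgroup (see~\cite{Atlas,Wil}, and~\cite{DLPP} for the Monster). The same holds for a Sylow $p$-subgroup of $PSL_2(p)$, which also accounts for $PSL_2(4)$ and $PSL_3(2)$. Here $\mathcal M$ is empty, and Lemmas~\ref{cocycle} and~\ref{isolated} apply.

{\bf The groups in the table.} Let $r$ be a primitive prime divisor of $p^{ef}-1$, and choose the signs so that $r$ divides $|T|$. Such a prime divides the order of no proper subfield subgroup. Write $|T|_r$ for the $r$-part of $|T|$. We claim that $r$ can be chosen so that $N$ is the only maximal subgroup containing the Sylow $r$-subgroup of $T$.

In the linear and unitary groups $r\equiv1\pmod{2n}$. By~\cite[Lemma 2.1]{GM} we can arrange that $|T|_r>2n+1$, except in $PSL_3(2)$ and the three excluded unitary groups. We then use the main theorem of~\cite{GPPS}, in the form of~\cite[Theorem 2.2]{GM}. In odd prime dimension it says that an irreducible linear group containing an element of this order contains $SL(V)$ or $SU(V)$, or normalizes a Singer torus or a subfield subgroup. Since $q$ is not a square in the linear case, the claim follows.

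For the exceptional groups the claim is part of the classification in~\cite[Section 7 and Table C]{BBGT}. It holds for every such $r$ in the twisted groups, and it holds in $E_8(q)$ provided that $|T|_r>61$. In $E_8(q)$ we take $e=30$ unless $31$ divides $\Phi_{30}(q)$. In that event $f$ is odd and we take $e=15$. Either way $31$ does not divide $|T|$, and $r\equiv1\pmod{30f}$. If $f\geq3$ then $r>61$. If $f\leq2$, then all prime factors of $\Phi_{ef}(p)$ are primitive and $\Phi_{ef}(p)>61$. So a suitable $r$ exists.

By Lemmas~\ref{isolated} and~\ref{nokernel}, it remains to check (b) when $G={}^2G_2(q)$ and $M\cap M'$ contains $A\rtimes X$ of order $56$. The members of $\mathcal M$ are subfield subgroups~\cite{Kl}. In each of these, as in $G$, a Sylow $2$-normalizer has order $168$. Hence $M\cap M'$ contains $N_G(A)$, and so contains an element of order three that normalizes $X$. This proves (b).

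{\bf The groups $PSL_2(q)$ with $f>1$ and $q\neq4,9$.} Take $\hat G=PGL_2(q)$, and let $\hat T$ be a torus of order $q+1$. If $q=8$, take $r=3$; then $\mathcal M$ is empty. Otherwise let $r$ be a primitive prime divisor of $p^{2f}-1$. When $f=2$ we have $(p^2+1)/2>5$, so we may arrange that $|T|_r>5$.

We use Dickson's list of subgroups~\cite[II.8]{Hup}. A member $M$ of $\mathcal M$ is dihedral, or a subfield subgroup, or (only if $f=2$) a copy of $A_5$. The group $\hat M=N_{\hat G}(M)$ is respectively dihedral, $PGL_2(q_0)$, or $A_5$. Accordingly $|\hat M\cap\hat T|$ is at most two, prime to $r$, or equal to five. This proves (a).

For (b) we may assume that $H\cap N\leq T$, so that $H$ is a Frobenius group with complement $H\cap T$. It fixes no point of the projective line. Hence $p$ is odd, and either $H$ is dihedral of twice odd order with $|H\cap T|=2$, or $H\cong A_4$ with $|H\cap T|=3$. In particular $f$ is odd, since otherwise $|T|$ is prime to $6$. In the first case $C_{\hat G}(H)$ has order two and lies in both $\hat M$ and $\hat M'$. In the second case $N_{\hat G}(H)\cong S_4$ lies in both. Each of these groups contains an element of $\hat N-\hat T$.

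For (c), the Borel subgroups lie in $\mathcal D$ and meet one another non-trivially. So it suffices to join each involution $t\in N-T$ to a Borel subgroup within $\mathcal D$. This is clear if $t$ fixes a point. If not, no involution of $G$ fixes a point. Let $D$ be the stabilizer of a pair of points interchanged by $t$. A non-trivial element $y\in D\cap T$ would also interchange them, and then the involution $yt$ would fix them. So $D\in\mathcal D$, and $D$ meets a Borel subgroup non-trivially.
\done

\section{Alternating Groups}\label{alternating}

\begin{theorem}\label{altthm}
Let $n\geq6$. Then $L(A_n)$ is simply connected unless $n$ is a prime as in item 1 of Theorem~\ref{main}. For such a prime, $\pi_1(L(A_n))$ is free of rank $(n-1)!$.
\end{theorem}
\pf Let $\mathcal R$ be the poset of non-trivial intransitive subgroups of $G=A_n$. Send a subgroup to the largest subgroup of $G$ with the same orbits. This closure operator shows that $\mathcal R$ is homotopy equivalent to the part of the partition lattice $\Pi_n$ in ranks $2,\ldots,n-2$. That poset is shellable of dimension $n-4$, so $\mathcal R$ is simply connected~\cite{Bj}. Mark its atoms so that all intransitive subgroups are coherent.

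Suppose that $n$ is composite, so that all atoms are now marked. Let $K=A\rtimes Y\in\mF$ be transitive, and let $Z$ be an atom of $K$ outside $A$.

First assume that $A$ is intransitive. It has $b=|Y|$ orbits of some size $a\geq2$, which $Z$ permutes cyclically. Let $B\geq A$ be the subgroup of $G$ preserving each of these orbits. It is coherent, and we will link $Z$ to its atoms inside $N_G(B)$. If $a\geq3$, let $B'$ consist of the elements of $B$ that fix one $Z$-orbit pointwise. Then $B'\neq1$ and $B'Z$ is intransitive, which gives the link. If $a=2$, then $b$ is odd. Label the points by $\Z/b\times\{1,2\}$ so that the $A$-orbits are the sets $\{i\}\times\{1,2\}$ and $Z$ acts by translation. The involution $t:(i,j)\mapsto(-i,j)$ is even, and both $Z\gen t$ and $B\gen t$ are intransitive. So $K$ is coherent.

Next assume that $A$ is transitive, so that $n=r^k$ with $k\geq2$. By the previous case and Lemma~\ref{reduction}, $A$ is coherent. We work in the proper subgroup $G\cap AGL_k(r)$, taking a fixed point of $Z$ as origin. Let $u$ be a transvection. It is an even permutation, because $n\neq4$. Let $X\leq A$ be the group of translations in the direction of $u$. Then $\gen{Z,u}$ and $\gen{u,X}$ are intransitive, so $Z\sim X$. Again $K$ is coherent, and Lemma~\ref{reduction} shows that $L(G)$ is simply connected.

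Now let $n$ be prime. Let $T$ be a Sylow $n$-subgroup and put $N=N_G(T)$. Every solvable transitive subgroup lies in a conjugate of $N$. A proper non-solvable transitive subgroup exists exactly when $n$ is $11$, $23$, or of the form $(q^d-1)/(q-1)$~\cite[Section 7.7]{DM}.

If one exists, then $T$ lies in a proper non-abelian simple subgroup $M$, which is $2$-transitive. It is not a Frobenius group, so its point stabilizers meet one another non-trivially. Hence all intransitive atoms of $M$ are linked. By Burnside's transfer theorem $N_M(T)\neq T$, so each point stabilizer of $N$ meets $M$ non-trivially. It follows that all atoms of $N$ other than $T$ are linked, and we can mark $T$ so that $N$ is coherent. Do this for every conjugate of $T$ and apply Lemma~\ref{reduction}.

If none exists, then $L(G)$ is the union of $\mathcal R$ and the cones $L(G)_{\leq N^g}$. There are $(n-2)!$ of these cones, and they meet one another only inside $\mathcal R$. Each meets $\mathcal R$ in $n$ disjoint cones, one for each point stabilizer. So $L(G)$ is homotopy equivalent to the wedge of $\mathcal R$ with $(n-1)!$ circles.
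\done

\section{Groups of Lie Type}\label{lie}

Let $\bG$ be an adjoint simple algebraic group in characteristic $p$, with root system $\Sigma$, Weyl group $W$, rank $\ell$ and Coxeter number $h$. Let $F$ be a Frobenius map over $\F_q$, and suppose that $G=O^{p'}(\bG^F)$ is simple.

\begin{theorem}\label{liethm}
The poset $L(G)$ is simply connected if $G$ has type $A_{n-1}$ or ${}^2A_{n-1}$ with $n$ composite, $B_\ell$ or $C_\ell$ with $\ell\geq2$, $D_\ell$ or ${}^2D_\ell$ with $\ell\geq4$, or $G_2$, $F_4$, $E_6$, ${}^2E_6$, $E_7$.
\end{theorem}

In all these types $h$ is composite and $G$ has $BN$-rank at least two. We will use two standard facts.

(F1) A subgroup $K\leq G$ lies in a proper parabolic subgroup if it normalizes a non-trivial $p$-subgroup. It therefore does so whenever $C_\bG(K)^\circ$ is not an anisotropic torus. (The trivial group counts as an anisotropic torus.)

(F2) On an $F$-stable maximal torus $\bT$, the map $F$ acts as $q\phi$ with $\phi\in{\rm Aut}(\Sigma)$. Thus $\phi$ acts on $\bT^F$ as the inverse of the $q$th power map. The group $N_G(\bT)$ induces $C_W(\phi)$ on $\bT$. Moreover $\bT\cap G\neq1$ unless $q=2$ and $\phi=1$.

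For the last assertion, compare $|\bT^F|=\det(q-\phi)\geq(q-1)^\ell$ with the index $|\bG^F:G|\leq\ell+1$. When $q=2$ this index is $1$ or $3$, and in the latter case the determinant exceeds $3$.

\subsection{The Marking}

\begin{lemma}\label{parabolic}
Let $G$ be a simple group of Lie type of $BN$-rank at least two. If the rank is two, assume that its Cartan subgroup is non-trivial. Then the atoms lying in proper parabolic subgroups can be marked so that all these subgroups are coherent.
\end{lemma}
\pf The poset $\Delta$ of proper parabolic subgroups is the building of $G$. If the rank is at least three, $\Delta$ is simply connected. In rank two its fundamental group is generated by apartments. The members of an apartment contain a common Cartan subgroup, so the apartment lies in a cone in $L(G)$. In either case the universal cover of $L(G)$ has a section over $\Delta$.

It remains to see that two maximal parabolic subgroups $P$ and $P'$ determine the same lift of $P\cap P'$. Choose an apartment containing both and a wall through $P$. One of the two half-apartments bounded by this wall contains $P'$. It is connected, and all its members contain its root group $U\neq1$. Hence $P$ and $P'$ determine the same lift of $U$, and so of $P\cap P'$.
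\done

By (F2), the lemma applies to the groups in Theorem~\ref{liethm}. Fix such a marking.

A \emph{subsystem subgroup} will mean a proper, $F$-stable, connected reductive subgroup $\bR$ of maximal rank that is not a torus. We put $R=O^{p'}(\bR^F)$, and call the subgroups of order $p$ in $R$ the \emph{unipotent atoms} of $\bR$. Since $1\neq R<G$, the group $N_G(\bR)$ is proper.

\begin{lemma}\label{unipotent}
Any two unipotent atoms of a subsystem subgroup $\bR$ are linked. The same holds for any proper, $F$-stable, semisimple subgroup $\bR$ for which $R$ has $BN$-rank at least two.
\end{lemma}
\pf By (F1), each proper $F$-stable parabolic subgroup of $\bR$ meets $G$ in a coherent subgroup. If $R$ has $BN$-rank at least two, the result follows from the connectedness of its building.

In rank one, two $F$-stable Borel subgroups of $\bR$ share an $F$-stable maximal torus $\bT$. This suffices if $\bT\cap G\neq1$. Otherwise $\bT$ is split, so $\bR$ has semisimple rank one and its center contains a non-trivial split torus. Then $R$ is coherent by (F1).
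\done

We say that an atom of $N_G(\bR)$ is \emph{attached} to $\bR$ if it is linked to the unipotent atoms of $\bR$. This is automatic if it normalizes a non-trivial $p$-subgroup of $R$.

\begin{lemma}\label{RX}
For each atom $X$ of order prime to $p$, there is a subsystem subgroup $\bR_X\geq C_\bG(X)^\circ$ that is normalized by $N_G(X)$.
\end{lemma}
\pf If $C_\bG(X)^\circ$ is not a torus, we take it to be $\bR_X$. Suppose that it is a torus $\bT$. A regular semisimple element of $\bG$ has order at least $h$. As $h$ is composite, $|X|>h$. So $|X|$ is prime to $|W|$, and $C_\bG(X)=\bT$. The stabilizer of $X$ in $W$ therefore acts faithfully on $X$, and is a cyclic group $\gen w$.

Let $\Gamma\leq{\rm Aut}(\Sigma)$ be generated by $\phi$ and the image of $N_G(X)$. It is abelian, by (F2). We need a $\Gamma$-stable closed subsystem of $\Sigma$ that is proper and non-empty. If there are two root lengths, the long roots form one.

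In types $A_{n-1}$ and $D_n$, the group $\Gamma$ permutes the $n$ coordinate axes. Unless $n$ is prime and this action is transitive, it preserves a partition of the axes into at least two blocks, not all of size one. We then take the roots supported on single blocks. In the remaining case the type is $D_n$ with $n$ an odd prime. After changing signs of coordinates, $\Gamma$ contains the cyclic shift $c$. Hence $\Gamma\leq\pm\gen c$, which preserves a subsystem $A_{n-1}$.

In types $E_6$ and $E_7$ we have ${\rm Aut}(\Sigma)=\pm W$, so $\Gamma\leq\pm\gen w$. Reduce the root lattice modulo $3$ and factor out the radical. The result is a non-degenerate orthogonal space of dimension $5$ or $7$. As the dimension is odd, $w$ has an eigenvector $v$. The roots orthogonal to $v$ form a proper $\Gamma$-stable closed subsystem. It is non-empty: if $\alpha,\beta,\gamma$ are the simple roots of a subsystem $A_3$, in order, then two of $0$, $\alpha$, $\alpha+\beta$, $\alpha+\beta+\gamma$ have the same inner product with $v$.
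\done

Choose these subgroups so that $\bR_{X^g}=(\bR_X)^g$. If $C_\bG(X)^\circ$ is an anisotropic torus, then $X$ lies in no proper parabolic subgroup and is still unmarked. We mark it so that it is attached to $\bR_X$.

Every other atom $X$ of order prime to $p$ is already attached to $\bR_X$. This is clear if $\bR_X=C_\bG(X)^\circ$. Otherwise $C_\bG(X)^\circ$ is a torus with non-trivial split part. If that part is central in $\bR_X$, then $\bR_X\cap G$ is coherent by (F1). If it is not, then $X$ lies in a proper $F$-stable parabolic subgroup of $\bR_X$.

All atoms are now marked. Since the building is connected, our requirements determine the marking up to a deck transformation. Linking is therefore invariant under conjugation in $G$.

\subsection{Induction on Primes}

\begin{definition}
A prime $s$ is \emph{tame} if, for every subsystem subgroup $\bR$, all atoms of order $s$ in $N_G(\bR)$ are attached to $\bR$.
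\end{definition}

\begin{lemma}\label{normalize}
The prime $p$ is tame. If an atom $Z$ of tame order normalizes an atom $X$, then $Z\sim X$.
\end{lemma}
\pf A $p$-subgroup of $N_G(\bR)$ normalizes a Sylow $p$-subgroup of $R$, which proves the first statement. If $|X|=p$, the second follows from (F1). Otherwise $X$ and $Z$ are both attached to $\bR_X$.
\done

\begin{lemma}\label{two}
The prime $2$ is tame.
\end{lemma}
\pf We may assume that $p$ is odd. We first show that every four-group $V$ is coherent. By (F1) we may assume that $C_\bG(V)^\circ$ is a torus. An automorphism of order at most two of a semisimple group can have a torus as its connected fixed group only if all simple factors have type $A_1$. So for each involution $t\in V$, all simple factors of $C_\bG(t)^\circ$ have type $A_1$. By the list of involution centralizers~\cite[Section 4.3]{GLS}, $\bG$ has type $G_2$, $B_2$, $A_3$, $B_3$ or $D_4$.

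In type $G_2$, the group $V$ lies in a maximal torus, which must be $C_\bG(V)^\circ$. The long roots give a subsystem subgroup $\bR$ of type $A_2$. Each involution of $V$ lies in the kernel of a root of $\bR$, so it centralizes a unipotent atom of $\bR$. Hence $V$ is coherent.

In the other cases $G=P\Omega_m^\epsilon(q)$ with $5\leq m\leq8$. No element of $V$ has a preimage with square $-1$, since its centralizer would have a factor of type $A_2$ or $A_3$. So the preimage of $V$ is diagonal in an orthogonal basis. For a basis vector $e$, the group $V$ normalizes $R=\Omega(e^\perp)$, and Lemma~\ref{unipotent} applies to $R$. An involution with an eigenspace of dimension at least three in $e^\perp$ centralizes a unipotent atom of $R$.

If $m\geq6$, every involution of $V$ has such an eigenspace, and $V$ is coherent. If $m=5$, every involution that negates $e$ has one, since it has determinant $-1$ on $e^\perp$. Thus each non-trivial character of $V$ occurring in the natural module links two of the three involutions. At least two such characters occur, so $V$ is again coherent.

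By Lemma~\ref{reduction}, all $2$-subgroups are coherent. By Sylow's theorem it now suffices to find one involution attached to a given subsystem subgroup $\bR$. Let $\bT$ be a maximally split maximal torus of $\bR$. Every atom of $\bT\cap G$ is attached to $\bR$. If $\bT$ is maximally split in $\bG$, it contains the central involution of a long root subgroup $SL_2(q)$, and we are done. In particular we are done if $\bR$ is a Levi subgroup of an $F$-stable parabolic subgroup.

Otherwise let $\bC$ be the centralizer of the split part of $\bT$. It is such a Levi subgroup, and it is not a torus. The group $N_R(\bT)$ has even order, so it contains an involution $t$. Then $t$ normalizes $\bC$, and $\gen t$ is attached to $\bC$ by the case already treated. By (F2) there is an atom $X\leq\bT\cap G$, and it is attached to $\bC$ because $\bC\cap G$ is coherent. Hence $\gen t\sim X$, and so $\gen t$ is attached to $\bR$.
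\done

\begin{lemma}\label{ranktwo}
Let $s\neq p$ be an odd prime, and suppose that all smaller primes are tame. Then every subgroup $A\cong\Z/s\times\Z/s$ is coherent.
\end{lemma}
\pf We may assume that $\bT=C_\bG(A)^\circ$ is an anisotropic torus. Call the situation \emph{special} if $\Sigma=A_{n-1}$ with $s\mid n$, or if $\Sigma=E_6$ with $s=3$.

We claim that $\bT$ is a maximal torus, and so contains $A$. Outside the special cases, elements of order $s$ have connected centralizers, and so $A$ lies in a maximal torus. In type $A_{n-1}$, if the preimage of $A$ in $GL_n$ were non-abelian, then $C_\bG(A)^\circ$ would be $PGL_{n/s}$. This is not a torus, since $n\neq s$. In type $E_6$ with $s=3$, summing over the four atoms $X\leq A$ gives
$$\sum_X\dim C_\bG(X)=78+3\dim\bT.$$
Each term is at least $24$, with equality only for centralizers of type $A_2^3$. So $\dim\bT=6$, and all four centralizers have this type. This proves the claim.

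Suppose that some element of $C_W(\phi)$ acts on $\bT^F$ as a power map and has order divisible by a prime less than $s$. A suitable power of a preimage in $N_G(\bT)$ generates an atom $Z$ of tame order, which normalizes every atom of $A$. By Lemma~\ref{normalize}, applied inside $AZ$, the group $A$ is coherent. This deals with all types in which $-1\in W$.

The types $A_{n-1}$, $D_\ell$ with $\ell$ odd, and $E_6$ remain. Here exactly one of $\pm\phi$ lies in $W$; call it $w$. We may assume that no prime less than $s$ divides the order of $w$. Since $w$ acts on $A$ as a scalar, it then centralizes $A$.

We will use the following observation. Two atoms $X,X'\leq\bT\cap G$ are linked if there is a subsystem subgroup $\bR\geq\bT$ whose root system meets those of both $\bR_X$ and $\bR_{X'}$. Indeed, $\bR$ then shares a unipotent atom with each of these groups, so $X$ and $X'$ are both attached to $\bR$.

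\emph{Case 1: $w=1$.} Since $\bT$ is anisotropic, $\phi=-1$, and every closed subsystem is $\phi$-stable. Apply the observation to the roots in the span of one root of $\bR_X$ and one root of $\bR_{X'}$. They form a proper subsystem because $\ell\geq3$. This argument shows that $\bT\cap G$ is coherent for every maximal torus with $\phi=-1$.

Outside the special cases $s$ is not a torsion prime for $\bG$, so $C_\bG(A)$ is connected~\cite{St} and $w=1$. Only the special cases remain.

\emph{Case 2: $\Sigma=E_6$ and $s=3$.} Let $X=\gen x\leq A$, and let $\tilde x$ be an $F$-fixed preimage of $x$ in the simply connected group. It has order three, because the center of its centralizer $(SL_3)^3/(\Z/3)$ is elementary abelian. As $w$ acts by a power map and fixes $x$, it fixes $\tilde x$. The centralizer of $\tilde x$ is connected, so $w$ lies in the Weyl group of $\bR_X$. Hence each factor $A_2$ of $\bR_X$ is $\phi$-stable. A factor of $\bR_X$ and a factor of $\bR_{X'}$ span a space of dimension at most four, and the observation applies.

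\emph{Case 3: $\Sigma=A_{n-1}$, $s\mid n$ and $w\neq1$.} The preimage of $A$ has $n$ distinct weights on the natural module, and $w$ multiplies them all by the same character of $A$. So $w$ is a product of $k=n/s\geq2$ cycles of length $s$. Since $\bT$ is anisotropic, $G$ is unitary. Since $w$ centralizes $A$, we have $s\mid q+1$.

Identify the natural module with $(\F_{q^{2s}})^k$, with hermitian form $\sum{\rm Tr}(x_iy_i^{q^s})$. We can do this so that $A$ acts by multiplying the coordinates by elements of order dividing $q^s+1$. Let $z$ raise each coordinate to the power $q^2$. It lies in $SU_n(q)$, has order $s$, and its image in $G$ centralizes $A$.

Let $X\leq A$ be an atom, generated by the image of $\tilde x\in SU_n(q)$. If $\tilde x$ and $z$ do not commute, then $\gen{X,z}$ has connected centralizer $PGL_k$ and is coherent by (F1). If they commute, then the multipliers of $\tilde x$ lie in $\F_{q^2}$, so $\tilde x$ and $z$ both have order dividing $q+1$. They are then diagonal in an orthonormal basis, so they lie in a torus with $\phi=-1$, and Case 1 applies. Thus every atom of $A$ is linked to $\gen z$ inside $A\gen z$.
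\done

\begin{proposition}\label{tame}
Every prime is tame.
\end{proposition}
\pf Let $s\neq p$ be odd, and assume that all smaller primes are tame. Let $\bR$ be a subsystem subgroup. If $s\nmid|R|$, then any atom of order $s$ in $N_G(\bR)$ normalizes a Sylow $p$-subgroup of $R$, and so is attached.

Suppose that $s$ divides $|R|$. By Lemmas~\ref{reduction} and~\ref{ranktwo} all $s$-subgroups are coherent, so it suffices to find one attached atom $X$ of order $s$. By Lemma~\ref{normalize}, it is enough that $X$ be normalized by an atom of smaller order in $N_G(\bR)$.

If $s\mid q^2-1$, take $X$ in a subgroup $SL_2(q^k)$ or $PSL_2(q^k)$ of $R$. Its normalizer there has even order. If $s\nmid q^2-1$, take any $X\leq R$ of order $s$, and an $F$-stable maximal torus of $\bR$ containing it. Then $\phi^2\in C_W(\phi)$ preserves the root system of $\bR$ and induces a non-trivial automorphism of $X$. A preimage of $\phi^2$ in $N_G(\bR)$ has order divisible by a prime divisor of $s-1$, and a power of it generates the required atom.
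\done

\subsection{Completion of the Proof}

We need a theorem of Guralnick, Navarro and Tiep~\cite{GNT}. If $r$ is an odd prime and $G$ is a simple group other than $PSL_2(r^a)$ with non-cyclic Sylow $r$-subgroups, then their normalizers have even order.

\vspace{.1in}
\noindent{\bf Proof of Theorem~\ref{liethm}.} By Proposition~\ref{tame} and Lemma~\ref{normalize}, two atoms are linked whenever one normalizes the other. In particular all subgroups of prime-power order are coherent. By Lemma~\ref{reduction}, it suffices to show that if an atom $Y$ normalizes a non-trivial $r$-subgroup $Q$, then $Y$ is linked to the atoms of $Q$.

Choose a counterexample with $r$ minimal, then with $s=|Y|$ minimal, and then with $Q$ maximal. We work inside $N=N_G(Q)$. Clearly $r\neq p$ and $r\neq s$. The atom $Y$ normalizes no atom of $Q$, so $Q$ is not cyclic and $s$ is odd.

If $Y$ lay in a subgroup $\Z/s\times\Z/s$ of $N$, some atom of that subgroup would centralize an atom of $Q$. This would link $Y$ to $Q$. So $N$ has cyclic Sylow $s$-subgroups. By the minimality of $s$, each atom of $N$ of order less than $s$ is linked to $Q$, and therefore cannot normalize $Y$. Burnside's transfer theorem now shows that $N$ has a normal $s$-complement $M$.

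The group $Y$ normalizes a Sylow $r$-subgroup of $M$, which equals $Q$ by maximality. So $Q$ is a Sylow subgroup of its normalizer, and hence of $G$. If $r=2$, then Lemma~\ref{sylow2} gives $C_Q(Y)\neq1$, a contradiction.

If $r$ is odd, then $|N|$ is even by the theorem just quoted. So $Y$ normalizes a Sylow $2$-subgroup $Q_2\neq1$ of $M$. The atoms of $Q_2$ are linked to $Y$ by the minimality of $r$. They are linked to those of $Q$ by the minimality of $s$. This is a contradiction.
\done

\section{Linear and Unitary Groups of Prime Degree}\label{primedegree}

The groups left to consider are $PSL_n(q)$ with $n$ an odd prime and $q$ a square, and three unitary groups. Each has an isolated torus $T$, but the construction of Section~\ref{frobenius} fails because $T$ is generated by its intersections with maximal subgroups other than $N_G(T)$. Let $\pi$ be the set of primes dividing $|T|$. We have $N_G(T)=T\rtimes Z$, where $Z$ has odd prime order $n$.

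\begin{lemma}\label{singer}
Suppose that the atoms of order prime to $|T|$ can be marked so that all $\pi'$-subgroups are coherent. Suppose also that $T$ is generated by subgroups $T_i$, where each $T_iZ$ lies in a proper subgroup $M_i$ containing an involution $t_i$ that inverts $Z$. Then $L(G)$ is simply connected.
\end{lemma}
\pf Since $N_G(T)$ has odd order, every dihedral subgroup of $G$ is a $\pi'$-group. So for $x\in T_i$ we have
$$Z\sim\gen{t_i}\sim\gen{t_i^x}\sim Z^x$$
inside $M_i$. The same argument applies to every conjugate of this configuration. Hence all the complements to $T$ in $N_G(T)$ are linked. Mark the atoms of $T$ so that $N_G(T)$ is coherent, and do likewise for each conjugate of $T$. By Lemma~\ref{nokernel}, every subgroup in $\mF$ is a $\pi'$-group or lies in a conjugate of $N_G(T)$. Now apply Lemma~\ref{reduction}.
\done

\begin{theorem}\label{linear}
If $n$ is an odd prime and $q=q_0^2$, then $L(PSL_n(q))$ is simply connected.
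\end{theorem}
\pf By Lemma~\ref{parabolic} we can make all reducible subgroups coherent. A subgroup whose preimage in $SL_n(q)$ is abelian and irreducible lies in a conjugate of $T$. So all atoms of order prime to $|T|$ are now marked. Let $K=A\rtimes Y\in\mF$ be an irreducible $\pi'$-group, and let $Y'$ be an atom of $K$ outside $A$.

Suppose that $A$ is reducible. By Clifford's theorem, $A$ is diagonal with $n$ distinct weight lines, which $Y'$ permutes cyclically. Choose a basis $v_i$, $i\in\Z/n$, in these lines so that $Y'$ is generated by the cyclic shift. Let $t$ be the involution $v_i\mapsto\pm v_{-i}$, with the common sign chosen to give determinant one. Then $Y'\gen t$ is reducible, and so is $D\gen t$, where $D\geq A$ is the diagonal subgroup. Inside the monomial subgroup, this links $Y'$ to the atoms of $A$.

Suppose that $A$ is irreducible. Its preimage is non-abelian, so $A\cong\Z/n\times\Z/n$ and $C_G(A)=A$. The previous paragraph, applied to $A$ in place of $K$, shows that $A$ is coherent, and the involution $t$ constructed there inverts $A$. The coset $At$ consists of $n^2$ involutions and is invariant under $N_G(A)$. As $|Y'|\neq n$, the atom $Y'$ centralizes one of them, say $t'$. The group $Y'\gen{t'}$ is reducible. So is $X\gen{t'}$ for each atom $X\leq A$, by Clifford's theorem. Thus $Y'\sim X$. By Lemma~\ref{reduction}, all $\pi'$-subgroups are coherent.

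Identify the natural module with $\F_{q^n}$, so that $T$ acts by multiplication and $Z$ is generated by $x\mapsto x^q$. Let $M_1\cong PSL_n(q_0)$ preserve the $\F_{q_0}$-form $\F_{q_0^n}$. Let $M_2\cong PSU_n(q_0)$ preserve the hermitian form ${\rm Tr}(xy^{q_0^n})$. Both contain $Z$. The groups $T_i=T\cap M_i$ have coprime orders $\Phi_n(q_0)/(n,q_0-1)$ and $\Phi_{2n}(q_0)/(n,q_0+1)$, whose product is $|T|$.

Let $v_i=\theta^{q^i}$ be a normal basis of $\F_{q_0^n}$ over $\F_{q_0}$. Its Gram matrix is a symmetric circulant. So the involution $v_i\mapsto\pm v_{-i}$ lies in $M_1\cap M_2$, and it inverts $Z$. Lemma~\ref{singer} now applies.
\done

\begin{proposition}\label{unitary}
The groups $PSU_3(3)$, $PSU_3(5)$ and $PSU_5(2)$ have simply connected subgroup posets.
\end{proposition}
\pf Here $N_G(T)$ has order $21$, $21$, $55$, and lies in a subgroup $PSL_3(2)$, $A_7$, $PSL_2(11)$ respectively~\cite{Atlas}. In each of these subgroups an involution inverts $Z$. It remains to verify the first hypothesis of Lemma~\ref{singer}.

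For $PSU_5(2)$ we repeat Section~\ref{lie}, omitting the atoms of order $11$. The assumption that $n$ is composite was used only in Lemma~\ref{RX} and in the special cases of Lemma~\ref{ranktwo}. The latter do not arise, since the Sylow $5$-subgroups are cyclic. As for Lemma~\ref{RX}, atoms of order three are not regular. The normalizer of an atom of order five fixes a non-singular point, and so normalizes a subsystem subgroup of type $A_3$ containing the centralizer of that atom. Thus $2$, $3$ and $5$ are tame, and the final argument of Section~\ref{lie} shows that all $11'$-subgroups are coherent.

Let $G=PSU_3(q)$ with $q=3$ or $5$. We first mark the involutions so that any two are linked. The group $PSU_3(3)$ is not generated by three involutions~\cite{Wag}. By the Nerve Theorem its proper subgroups of even order form a simply connected poset, and a section over this poset gives the marks.

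In $PSU_3(5)$, fix one of the three classes of subgroups $A_7$. It has $50$ members, and $|G|>50\cdot49\cdot48$, so any three members meet non-trivially. By the Nerve Theorem their non-trivial subgroups form a simply connected poset. Use a section over it to mark the involutions. All four-groups are conjugate in $G$, so they are coherent. The commuting graph on the involutions of $A_7$ is connected, so the involutions in any subgroup $A_7$, of any class, are linked.

Two distinct involutions of $PSU_3(5)$ generate a dihedral group that either has a central involution or has order $6$ or $10$. It is enough to show that the latter groups lie in copies of $A_7$. There is one class of atoms of order three, and the normalizer of such an atom has order $72$ and lies in a copy of $A_7$. The dihedral subgroups of order $10$ form three classes, permuted transitively by $PGU_3(5)$, and $A_7$ contains such a subgroup. So any two involutions are linked.

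In both groups, every atom of order $3$ or $5$ has a normalizer of even order. Mark it so that it is linked to the involutions of its normalizer. A proper $7'$-subgroup $H$ is then coherent if each of its atoms is normalized by an involution of $H$.

This holds in a Borel subgroup $U\rtimes\Z/8$. There $U$ is extraspecial, and an involution centralizes $Z(U)$ and inverts $U/Z(U)$, so every non-central element of $U$ is inverted by some involution. It also holds in the normalizer of a four-group, a $\{2,3\}$-group in which an involution inverts a Sylow $3$-subgroup. Every $7'$-subgroup in $\mF$ lies in a subgroup of one of these two kinds, because for $q=5$ the second kind is also the normalizer of an atom of order three. By Lemma~\ref{reduction}, all $7'$-subgroups are coherent.
\done

This completes the proof of Theorem~\ref{main}. Note that $PSL_2(9)\cong A_6$ and $Sp_4(2)'\cong A_6$ fall under Theorem~\ref{altthm}, that $G_2(2)'\cong PSU_3(3)$, and that $A_5$ and ${}^2G_2(3)'$ belong to item 2.

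\section{Further Questions}

Ramras~\cite[Question 7.1]{Ram} asked whether the rank of $\tilde H_k(L(G))$ is at most that of $\tilde H_{k+1}$ of the coset poset of $G$, and verified this for finite solvable groups. For $k=1$ and $G$ finite, Theorem~\ref{main} reduces the question to the listed simple groups and the twenty groups that we have left aside.

\begin{problem}
Decide whether $L(G)$ is simply connected for the Tits group and the nineteen remaining sporadic groups.
\end{problem}

Lemma~\ref{reduction} suggests a way to approach these cases without building the whole subgroup lattice.

\begin{problem}
Compute $\pi_1(L(G))$ for the groups in items 2--6 of Theorem~\ref{main}, as Theorem~\ref{altthm} does for item 1.
\end{problem}

\begin{thebibliography}{99}

\bibitem{A77} M. Aschbacher, A characterization of Chevalley groups over fields of odd order I, II, \emph{Ann. of Math.} 106 (1977), 353--468.

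\bibitem{A93} M. Aschbacher, Simple connectivity of $p$-group complexes, \emph{Israel J. Math.} 82 (1993), 1--43.

\bibitem{BBGT} B. Baumeister, T. C. Burness, R. M. Guralnick and H. P. Tong-Viet, On the maximal overgroups of Sylow subgroups of finite groups, \emph{Adv. Math.} 444 (2024); arXiv:2307.13976.

\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BW} A. Bj\"orner and J. W. Walker, A homotopy complementation formula for partially ordered sets, \emph{European J. Combin.} 4 (1983), 11--19.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.

\bibitem{DLPP} H. Dietrich, M. Lee, A. Pisani and T. Popiel, Explicit construction of the maximal subgroups of the Monster, arXiv:2411.12230.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

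\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GM} R. M. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, \emph{J. Amer. Math. Soc.} 25 (2012), 77--121.

\bibitem{GNT} R. M. Guralnick, G. Navarro and P. H. Tiep, Finite groups with odd Sylow normalizers, \emph{Proc. Amer. Math. Soc.} 144 (2016), 5129--5139.

\bibitem{GPPS} R. M. Guralnick, T. Penttila, C. E. Praeger and J. Saxl, Linear groups with orders having certain large prime divisors, \emph{Proc. London Math. Soc.} 78 (1999), 167--214.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Kl} P. B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, \emph{J. Algebra} 117 (1988), 30--71.

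\bibitem{KT} C. Kratzer and J. Th\'evenaz, Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini, \emph{Comment. Math. Helv.} 60 (1985), 85--106.

\bibitem{Luc} M. S. Lucido, On the poset of non-trivial proper subgroups of a finite group, \emph{J. Algebra Appl.} 2 (2003), 165--168.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge, 2011.

\bibitem{Ram} D. A. Ramras, Connectivity of the coset poset and the subgroup poset of a group, arXiv:math/0210001.

\bibitem{Sha} J. Shareshian, On the shellability of the order complex of the subgroup lattice of a finite group, \emph{Trans. Amer. Math. Soc.} 353 (2001), 2689--2703.

\bibitem{St} R. Steinberg, Torsion in reductive groups, \emph{Adv. Math.} 15 (1975), 63--92.

\bibitem{Wag} A. Wagner, The minimal number of involutions generating some finite three-dimensional groups, \emph{Boll. Un. Mat. Ital. A} (5) 15 (1978), 431--439.

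\bibitem{Wil} R. A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.

\end{thebibliography}

\end{document}
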